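\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\XX}{\widetilde{\mathbb X}}
\newcommand{\XO}{\widetilde{\mathbb X}^{\circ}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\1}{{\bf 1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gell}{G_{\mathrm{ell}}}
\newcommand{\Gbd}{G_{\partial}}
\newcommand{\dbar}{{\,\raisebox{-.1ex}{\={}}\!\!\!\!d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
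\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Regularized traces on the Oshima compactification]{Regularized traces on the Oshima compactification. A short proof of the fixed point formula, and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the regular representation of a semi-simple Lie group $G$ on the Oshima compactification of $G/K$. Parthasarathy and Ramacher attached a meromorphic family of traces to the convolution operators $\pi(f)$, and expressed it by a sum over fixed points when $f$ is supported in the set of transversal elements. We derive their formula from one change of variables, without pseudodifferential calculus or limiting arguments. The proof also evaluates the regularized trace, and shows that only fixed points in the open orbits contribute to it. The character formula as originally stated, with the sum over all fixed points, holds on the elliptic transversal elements and fails near every other transversal element.
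\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\X=G/K$ be a Riemannian symmetric space of non-compact type and of rank $l\geq 1$. Here $G$ is a connected real semi-simple Lie group whose center is finite, and $K\subset G$ is a maximal compact subgroup. The group acts on the Oshima compactification $\XX$ of $\X$ by diffeomorphisms $\Phi_g(x)=g\cdot x$, and on functions by $\pi(g)u=u\circ\Phi_{g^{-1}}$. The purpose of this paper is to compute, by elementary means, the regularized traces of the operators
\[
\pi(f)=\int_G f(g)\,\pi(g)\,dg, \qquad f\in \CT(G),
\]
when $f$ is supported in the set $G(\XX)$ of elements having only simple fixed points on $\XX$.

Characters of infinite dimensional representations have been understood as distributions of the form $f\mapsto \Tr\pi(f)$ since the work of Harish-Chandra \cite{HC}. For a representation induced from a co-compact subgroup, Atiyah and Bott \cite{AB1,AB2} identified this distribution, on the transversal elements, with a sum over fixed points. On $\XX$ there are several orbits, and $\pi(f)$ is in general not smoothing. Parthasarathy and Ramacher proved in \cite{PR1} that it is a totally characteristic pseudodifferential operator. On this basis they defined in \cite{PR2} a meromorphic family $\Tr_s\pi(f)$, and a character $\Theta_\pi(f)=\Tr_{reg}\pi(f)$ given by its finite part at $s=-1$. A journal account is \cite{PR3}, and the construction was extended to wonderful varieties in \cite{CPR}. Our comparisons refer only to the preprint \cite{PR2}.

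The fixed point formula \cite[Theorem 2]{PR2} states that, for $f\in\CT(G(\XX))$,
\begin{equation}
\label{eq:A}
\Tr_s\pi(f)=\int_{G(\XX)} f(g)\sum_{x\in\Fix(g)}\frac{\rho_s(x)}{|\det(\1-d\Phi_{g^{-1}}(x))|}\,dg,\qquad \Re s>-1,
\end{equation}
with the explicit weight $\rho_s$ recalled in \eqref{eq:rho} below. The proof given there rests on the symbol estimates of \cite{PR1}. It proceeds through a frequency cut-off, a localization depending on $g$, integrations by parts, a singular change of coordinates, and a passage to the limit under the integral over $G$.

We shall prove \eqref{eq:A} in the same generality, working on the union $\XO$ of the open orbits. Each of them is a copy of $G/K$, on which the kernel of $\pi(f)$ has the diagonal value $\int_K f(bkb^{-1})\,dk$ at $bK$. The implicit function theorem shows that this function has compact support, so that no analysis near the lower-dimensional orbits is needed. Formula \eqref{eq:A} is then the substitution $g=bkb^{-1}$: the fibers of this map are the fixed point sets, and its Jacobian is the denominator. The substitution is classical. It underlies the Weyl integration formula \cite[Section VIII.5]{Kn2} and the usual computation of induced characters \cite[Chapter X]{Kn1}. Our point is that it suffices here. Of the theory of $\XX$ we use only Oshima's description of its orbits and charts.

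From \eqref{eq:A} it is inferred in \cite[Corollary 2 and Theorem 3]{PR2} that, for the same $f$,
\begin{equation}
\label{eq:B}
\Tr_{reg}\pi(f)=\int_{G(\XX)} f(g)\Tr^\flat\pi(g)\,dg,
\end{equation}
where
\[
\Tr^\flat\pi(g)=\sum_{x\in\Fix(g)}\frac{1}{|\det(\1-d\Phi_{g^{-1}}(x))|}
\]
is the transversal trace. \emph{This second statement cannot be proved as it stands, because it is false for every $G$.} We shall see that it becomes true on all of $G(\XX)$ once $\Fix(g)$ is replaced by $\Fix(g)\cap\XO$. Without this change, it holds exactly on the elliptic part of $G(\XX)$. We also show that the unchanged right-hand side of \eqref{eq:B} is the value of a different regularization of the trace.

Section \ref{sec:2} fixes the notation. In Section \ref{sec:3} we recall the definition of the traces and rewrite it on the open orbits, and Section \ref{sec:4} contains the change of variables. Formula \eqref{eq:A} and the corrected form of \eqref{eq:B} follow in Section \ref{sec:5}. The remaining two sections are not needed for their proof. Section \ref{sec:6} determines where \eqref{eq:B} holds, and Section \ref{sec:7} checks its failure for $\SL(2,\R)$ directly from the definitions.

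\section{Preliminaries}
\label{sec:2}

Let $\g=\kk\oplus\p$ be the Cartan decomposition of the Lie algebra of $G$, let $\af\subset\p$ be maximal Abelian, and put $A=\exp\af$. Choose simple roots $\Delta=\{\lambda_1,\dots,\lambda_l\}$ for $(\g,\af)$, with dual basis $H_1,\dots,H_l$ of $\af$. Write $N^\pm$ for the corresponding nilpotent subgroups, $W$ for the Weyl group, and $m_w\in K$ for a representative of $w\in W$. By means of exponential coordinates on $N^-$ we identify $N^-\times\R^l$ with $\R^d$, where $d=\dim\X$.

For $\Theta\subset\Delta$, let $\af_\Theta$ be the span of the $H_j$ with $\lambda_j\notin\Theta$, and $M_\Theta(K)$ its centralizer in $K$. The standard parabolic subgroup $P_\Theta=M_\Theta(K)AN^+$, with unipotent radical $N_\Theta^+$, contains the closed subgroup $P_\Theta(K)=M_\Theta(K)\exp(\af_\Theta)N^+_\Theta$. Note that $P_\Delta(K)=K$.

\begin{theorem}[Oshima]
\label{thm:1}
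$\XX$ is a compact real-analytic manifold without boundary on which $G$ acts analytically. Its orbits are indexed by the vectors $\sigma\in\{-1,0,1\}^l$. The orbit with index $\sigma$ has a base point $o_\sigma$ with stabilizer $P_\Theta(K)$, where $\Theta=\{\lambda_j:\sigma_j\neq0\}$. The maps
\begin{equation}
\label{eq:chart}
\phi_w(n,t)=m_w\,n\exp\Big(-\sum_{t_j\neq0}H_j\log|t_j|\Big)\cdot o_{\sgn t},\qquad w\in W,
\end{equation}
are analytic diffeomorphisms of $N^-\times\R^l$ onto open sets which cover $\XX$.
\end{theorem}

\begin{proof}
See \cite[Theorem 5]{Osh} and the construction preceding it, or the exposition in \cite[Section 2]{PR1}.
\end{proof}

In each chart, the orbits are thus the submanifolds $\sgn t=\sigma$. The union $\XO$ of the $2^l$ open orbits is given by $t_1\cdots t_l\neq0$. We refer to $\XX\setminus\XO$ as the \emph{boundary}.

For a point $x$ in the fixed point set $\Fix(g)\subset\XX$ of $g\in G$, put
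\[
D(g,x)=|\det(\1-d\Phi_{g^{-1}}(x))|.
\]
The fixed point is \emph{simple} if $D(g,x)\neq0$, that is, if $1$ is not an eigenvalue of $d\Phi_g(x)$. One calls $g$ \emph{transversal} if all its fixed points are simple. By compactness of $\XX$ and the implicit function theorem, the set $G(\XX)$ of transversal elements is open, each of them has finitely many fixed points, and $\Tr^\flat\pi(g)$ is continuous on $G(\XX)$.

Finally, let $B=N^-A$, with Lie algebra $\bfr$. By the Iwasawa decomposition, multiplication $B\times K\to G$ is a diffeomorphism. Under it, the Haar measure of the unimodular group $G$ becomes
\begin{equation}
\label{eq:haar}
dg=db\,dk
\end{equation}
for suitable left Haar measures $db$ and $dk$, see \cite[Theorem 8.32]{Kn2}. If $O$ is an open orbit with base point $o$, then $b\mapsto b\cdot o$ is a diffeomorphism of $B$ onto $O$. Transporting $db$ to each open orbit, we obtain a smooth measure $\mu$ on $\XO$.

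\section{Regularized traces}
\label{sec:3}

We first recall the definitions of \cite[Sections 2 and 3]{PR2}. Take a finite family of charts $\phi_\gamma$ from \eqref{eq:chart}. Choose smooth functions $\alpha_\gamma,\bar\alpha_\gamma$ with compact support in the image of $\phi_\gamma$, such that $\sum_\gamma\alpha_\gamma=1$ and $\bar\alpha_\gamma=1$ on $\supp\alpha_\gamma$. When working in the chart $\phi_\gamma$, we identify a point with its coordinates $x=(n,t)$, and write $\tau_\gamma(x)=|t_1\cdots t_l|$. For $f\in\CT(G)$, the local symbol of $\pi(f)$ is
\[
a_f^\gamma(x,\xi)=\int_G e^{i(g^{-1}\cdot x-x)\cdot\xi}\,\bar\alpha_\gamma(g^{-1}\cdot x)f(g)\,dg .
\]
Write $\xi=(\xi',\eta)\in\R^{d-l}\times\R^l$ and $\dbar\xi=(2\pi)^{-d}d\xi$. Outside the null set $\tau_\gamma=0$, put
\[
\tilde a_f^\gamma(x,\xi)=a_f^\gamma(x,\xi',\eta_1/t_1,\dots,\eta_l/t_l),\qquad
\tilde A_f^\gamma(x,y)=\int e^{iy\cdot\xi}\,\tilde a_f^\gamma(x,\xi)\,\dbar\xi .
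\]
Then $\Tr_s\pi(f)$ is defined by
\begin{equation}
\label{eq:def}
\Tr_s\pi(f)=\sum_\gamma\int\alpha_\gamma(x)\,\tau_\gamma(x)^s\,\tilde A_f^\gamma(x,0)\,dx
\end{equation}
for $\Re s>0$, and by meromorphic continuation for other $s$. The \emph{regularized trace} $\Theta_\pi(f)=\Tr_{reg}\pi(f)$ is the constant term in the Laurent expansion of this function at $s=-1$. For general $f$, convergence and continuation are obtained in \cite{PR2} from \cite{PR1} and \cite{BG}. We shall not use these results, since for $f\in\CT(G(\XX))$ both will come out of the proof.

The weight appearing in \eqref{eq:A} is
\begin{equation}
\label{eq:rho}
\rho_s(x)=\sum_\gamma\alpha_\gamma(x)\,\tau_\gamma(x)^{s+1}.
\end{equation}
On $\XO$ it is defined for all $s\in\C$, and $\rho_{-1}=1$ there. For $\Re s>-1$ it is defined on all of $\XX$, and vanishes on the boundary. Define a smooth function $F_f$ on $\XO$ by setting, on each open orbit,
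\[
F_f(b\cdot o)=\int_K f(bkb^{-1})\,dk,\qquad b\in B .
\]

\begin{proposition}
\label{prop:1}
Let $f\in\CT(G)$. On the set $\tau_\gamma\neq0$ one has
\[
\alpha_\gamma(x)\,\tilde A_f^\gamma(x,0)\,dx=\alpha_\gamma(x)\,\tau_\gamma(x)\,F_f(x)\,d\mu(x).
\]
\end{proposition}

\begin{proof}
Let $x=b\cdot o$ lie in the open orbit $O$. Substituting $g^{-1}b=b'k^{-1}$ and using \eqref{eq:haar}, we find for continuous $u$ that
\[
\pi(f)u(x)=\int_O\mathcal K_f(x,y)\,u(y)\,d\mu(y),\qquad
\mathcal K_f(b\cdot o,b'\cdot o)=\int_K f(bkb'^{-1})\,dk .
\]
The function $\mathcal K_f(x,\cdot)$ is smooth, and supported in the compact subset $(\supp f)^{-1}\cdot x$ of $O$. Write $d\mu=v_\gamma(y)\,dy$ in the chart, and take $u(y)=e^{i(y-x)\cdot\xi}\bar\alpha_\gamma(y)$. This gives
\[
a_f^\gamma(x,\xi)=\int e^{i(y-x)\cdot\xi}\,\big[\bar\alpha_\gamma(y)\,\mathcal K_f(x,y)\,v_\gamma(y)\big]\,dy .
\]
The bracket, extended by zero outside $O$, belongs to $\CT(\R^d)$. By Fourier inversion,
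\begin{equation}
\label{eq:inv}
\int a_f^\gamma(x,\xi)\,\dbar\xi=\bar\alpha_\gamma(x)\,F_f(x)\,v_\gamma(x).
\end{equation}
Replacing $a_f^\gamma$ by $\tilde a_f^\gamma$ multiplies this integral by $\tau_\gamma(x)$. Since $\alpha_\gamma\bar\alpha_\gamma=\alpha_\gamma$, the assertion follows.
\end{proof}

\section{Fixed points in the open orbits}
\label{sec:4}

A simple fixed point cannot change its orbit when the group element is perturbed. We need this fact in the following form.

\begin{lemma}
\label{lem:1}
Let $C\subset G(\XX)$ be compact. Then the set of points of $\XO$ fixed by some element of $C$ is compact. In particular, $F_f$ has compact support in $\XO$ if $f\in\CT(G(\XX))$.
\end{lemma}

\begin{proof}
Let $g_j\cdot x_j=x_j$ with $g_j\in C$ and $x_j\in\XO$. After passing to a subsequence, $g_j\to g\in C$ and $x_j\to x\in\Fix(g)$. We have to show that $x\in\XO$. Let $O$ be the orbit of $x$. The map $\1-d\Phi_g(x)$ is invertible on $T_x\XX$, hence also on the invariant subspace $T_xO$. By the implicit function theorem on $\XX$, there is a neighborhood $U$ of $x$ in which every $h$ close to $g$ has exactly one fixed point. By the same theorem on $O$, every $h$ close to $g$ has a fixed point in $U\cap O$. Therefore $x_j\in O$ for large $j$, and $O$ is an open orbit.

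For the last assertion, note that $F_f(x)\neq0$ only if some element of $\supp f$ fixes $x$.
\end{proof}

\begin{proposition}
\label{prop:2}
Let $f\in\CT(G(\XX))$, and let $\rho$ be a continuous function on $\XO$. Then
\[
\int_{\XO}\rho\,F_f\,d\mu=\int_{G(\XX)} f(g)\sum_{x\in\Fix(g)\cap\XO}\frac{\rho(x)}{D(g,x)}\,dg,
\]
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
Fix an open orbit $O$ with base point $o$, and consider the map
\[
c:B\times K\longrightarrow G,\qquad c(b,k)=bkb^{-1}.
\]
The stabilizer of $b\cdot o$ is $bKb^{-1}$. Hence $(b,k)\mapsto b\cdot o$ maps $c^{-1}(g)$ bijectively onto $\Fix(g)\cap O$. For $Y\in\bfr$ and $Z\in\kk$ we have
\[
c(be^Y,ke^Z)=c(b,k)\cdot b\,\big(e^{\Ad(k^{-1})Y}e^Ze^{-Y}\big)\,b^{-1}.
\]
In left-invariant frames, the differential of $c$ at $(b,k)$ is therefore the endomorphism $\Ad(b)\circ L$ of $\g=\bfr\oplus\kk$, where
\[
L(Y+Z)=\Ad(k^{-1})Y-Y+Z .
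\]
Since $G$ is unimodular, $|\det\Ad(b)|=1$. The map $L$ is the identity on $\kk$, and induces $d\Phi_{k^{-1}}(o)-\1$ on $\g/\kk=T_oO$. By \eqref{eq:haar}, the left-invariant densities $db\,dk$ and $dg$ agree at the identity. With respect to them, the absolute Jacobian of $c$ is thus
\[
D(k,o)=D(bkb^{-1},b\cdot o).
\]
In particular, $c$ is a local diffeomorphism on the open set $c^{-1}(G(\XX))$. By Lemma \ref{lem:1}, the continuous function $\rho(b\cdot o)f(bkb^{-1})$ has compact support in this set. The change of variables formula for a local diffeomorphism now yields
\[
\int_B\int_K\rho(b\cdot o)f(bkb^{-1})\,dk\,db=\int_{G(\XX)} f(g)\sum_{x\in\Fix(g)\cap O}\frac{\rho(x)}{D(g,x)}\,dg,
\]
with absolute convergence on both sides. It remains to sum over the open orbits.
\end{proof}

\section{Character formulae}
\label{sec:5}

The two propositions combine to give the fixed point formula.

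\begin{theorem}
\label{thm:2}
Let $f\in\CT(G(\XX))$. Then $\Tr_s\pi(f)$ is an entire function of $s$, and
\begin{equation}
\label{eq:main}
\Tr_s\pi(f)=\int_{G(\XX)} f(g)\sum_{x\in\Fix(g)\cap\XO}\ \sum_\gamma\frac{\alpha_\gamma(x)\,\tau_\gamma(x)^{s+1}}{|\det(\1-d\Phi_{g^{-1}}(x))|}\,dg
\end{equation}
for all $s\in\C$. In particular, $f\mapsto\Tr_s\pi(f)$ is given on $G(\XX)$ by a locally integrable function. For $\Re s>-1$ the first sum may be extended over all of $\Fix(g)$, so that \eqref{eq:A} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:1}, the definition \eqref{eq:def} reads
\[
\Tr_s\pi(f)=\int_{\XO}\rho_s\,F_f\,d\mu .
\]
By Lemma \ref{lem:1}, this integral extends over a compact subset of $\XO$. There $\rho_s(x)$ is continuous in $(s,x)$ and entire in $s$, so the integral converges for all $s$ and is entire. Proposition \ref{prop:2} turns it into \eqref{eq:main}, and the absolute convergence for every $f$ gives the local integrability. If $\Re s>-1$, then $\rho_s$ vanishes on the boundary, and the remaining fixed points add nothing to the sum.
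\end{proof}

The constant Laurent coefficient of an entire function at $s=-1$ is its value there. As $\rho_{-1}=1$ on $\XO$, we obtain the character formula.

\begin{corollary}
\label{cor:1}
For $f\in\CT(G(\XX))$,
\[
\Tr_{reg}\pi(f)=\Tr_{-1}\pi(f)=\int_{G(\XX)} f(g)\sum_{x\in\Fix(g)\cap\XO}\frac{1}{|\det(\1-d\Phi_{g^{-1}}(x))|}\,dg .
\]
Thus, on $G(\XX)$, the character $\Theta_\pi$ is a locally integrable function which is invariant under conjugation, and independent of the charts and cut-off functions. \qed
\end{corollary}

\begin{remark}
In \cite{PR2}, formula \eqref{eq:B} is obtained by putting $s=-1$ in \eqref{eq:A} and replacing $\rho_{-1}(x)$ by $1$ at every fixed point. At a boundary point, however, $\rho_s(x)=0$ throughout the half plane $\Re s>-1$. Its analytic continuation to $s=-1$ is therefore $0$.
\end{remark}

\section{Boundary fixed points and the transversal trace}
\label{sec:6}

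To compare Corollary \ref{cor:1} with \eqref{eq:B}, we have to locate the fixed points. The uniqueness of the fixed point in $G/K$ in part (a) below was already observed in \cite[Section 5]{PR2}.

\begin{lemma}
\label{lem:2}
\begin{enumerate}
\item[(a)] An element $k\in K$ is transversal if and only if $\Ad(k)$ fixes no non-zero vector of $\p$. In this case, $\Fix(k)$ consists of the base points of the $2^l$ open orbits.
\item[(b)] If $a\in A$ and no root vanishes at $\log a$, then $a$ is transversal, and all its fixed points lie in the boundary.
\item[(c)] Every $g\in G$ has a fixed point on $\XX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an open orbit $O$, the diffeomorphism $\p\ni Y\mapsto e^Y\cdot o\in O$ intertwines $\Ad(k)$ and $\Phi_k$. So the condition is necessary, and it implies that $o$ is simple and is the only fixed point in $O$. Suppose that $k$ also fixes a boundary point. Then $k$ lies in a conjugate of $P_\Theta$ for some $\Theta\neq\Delta$. Since $G=KP_\Theta$, it is conjugate under $K$ to an element of $K\cap P_\Theta=M_\Theta(K)$. This group centralizes $\af_\Theta\neq\{0\}$, so that the condition is violated.

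(b) Put $a_w=m_w^{-1}am_w\in A$. From \eqref{eq:chart} and $\exp\af_\Theta\subset P_\Theta(K)$ we get
\[
a\cdot\phi_w(n,t)=\phi_w\big(a_wna_w^{-1},\,e^{-\lambda_1(\log a_w)}t_1,\dots,e^{-\lambda_l(\log a_w)}t_l\big).
\]
Thus $a$ preserves each chart and acts on it linearly, with eigenvalues of the form $e^{-\lambda(\log a_w)}$ for positive roots $\lambda$. None of them equals $1$. The only fixed point in the chart is therefore the origin, which is simple and lies in the boundary.

(c) Let $O$ be the orbit on which all $t_j$ are positive. In each chart its closure $\overline O$ is $\R^{d-l}\times[0,\infty)^l$. Hence $\overline O$ is a compact topological manifold with boundary. It is homotopy equivalent to its interior $O\simeq\p$, and so contractible. By the Lefschetz fixed point theorem \cite[Theorem 2C.3 and Corollary A.9]{Hat}, every continuous self-map of such a space has a fixed point. This applies to $\Phi_g$.
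\end{proof}

Let $\Gell$ be the set of transversal elements which are elliptic, that is, conjugate to an element of $K$. These are the transversal elements with a fixed point in $\XO$. Put $\Gbd=G(\XX)\setminus\Gell$.

\begin{theorem}
\label{thm:3}
The sets $\Gell$ and $\Gbd$ are open, and $\Gbd$ is not empty.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:B} holds for all $f\in\CT(\Gell)$. If $g\in\Gell$ is conjugate to $k\in K$, then
\[
\Tr^\flat\pi(g)=\frac{2^l}{|\det(\1-\Ad(k)|_{\p})|}.
\]
\item[(ii)] For $f\in\CT(\Gbd)$ one has $\Tr_{reg}\pi(f)=0$, whereas $\Tr^\flat\pi(g)>0$ for all $g\in\Gbd$. Hence \eqref{eq:B} fails for every non-zero $f\geq0$ in $\CT(\Gbd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\Gell$ is open by the implicit function theorem, and closed in $G(\XX)$ by Lemma \ref{lem:1}. Its complement $\Gbd$ contains the elements of Lemma \ref{lem:2}(b). Assertion (i) follows from Corollary \ref{cor:1} and Lemma \ref{lem:2}(a). For $g\in\Gbd$ the sum in Corollary \ref{cor:1} is empty, while by Lemma \ref{lem:2}(c) the sum defining $\Tr^\flat\pi(g)$ is not. This proves (ii).
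\end{proof}

\begin{remark}
Every element of $K$ lies in a maximal torus of $K$, and such a torus fixes a non-zero vector of $\p$ precisely when $\rank G>\rank K$. In that case $\Gell$ is empty by Lemma \ref{lem:2}(a), and $\Theta_\pi$ vanishes on the whole of $G(\XX)$. This happens for $G=\SL(3,\R)$.
\end{remark}

The full transversal trace is recovered if one regularizes by damping the high frequencies of the unscaled symbol $a_f^\gamma$. The proof is the local computation of Atiyah and Bott \cite{AB1} with $g$ as a parameter; compare also \cite[Chapter VI]{GS}.

\begin{proposition}
\label{prop:3}
For all $f\in\CT(G(\XX))$,
\[
\lim_{\epsilon\to0^+}\sum_\gamma\int\!\!\int\alpha_\gamma(x)\,a_f^\gamma(x,\xi)\,e^{-\epsilon|\xi|^2}\,\dbar\xi\,dx=\int_{G(\XX)} f(g)\Tr^\flat\pi(g)\,dg .
\]
\end{proposition}

\begin{proof}
Fix $\gamma$, and let $V$ be the open set of all $(g,x)\in G(\XX)\times\XX$ such that $x$ and $g^{-1}\cdot x$ lie in the chart $\phi_\gamma$. On $V$, put $z(g,x)=g^{-1}\cdot x-x$. The function $u(g,x)=f(g)\alpha_\gamma(x)\bar\alpha_\gamma(g^{-1}\cdot x)$ has compact support in $V$. With the Gaussian $\delta_\epsilon(z)=(4\pi\epsilon)^{-d/2}e^{-|z|^2/4\epsilon}$, the term with index $\gamma$ equals $\int_V\delta_\epsilon(z)\,u\,dx\,dg$. We claim that
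\[
\lim_{\epsilon\to0^+}\int_V\delta_\epsilon(z)\,u\,dx\,dg=\int_G\ \sum_{x:\,z(g,x)=0}\frac{u(g,x)}{D(g,x)}\,dg
\]
for every $u\in\CT(V)$. At a zero of $z$ we have $|\det\partial_xz|=D(g,x)\neq0$. By a partition of unity, we may thus assume either that $z\neq0$ on $\supp u$, or that $(g,z)$ are coordinates near $\supp u$. In the first case both sides vanish. In the second, the integral equals $\int\delta_\epsilon(z)h(z)\,dz$, where $h(z)=\int_G u\,|\det\partial_xz|^{-1}dg$ is computed at fixed $z$. As $h$ is continuous with compact support, the limit is $h(0)$, which proves the claim. At a fixed point our original $u$ equals $f(g)\alpha_\gamma(x)$, and summing over $\gamma$ completes the proof.
\end{proof}

If instead the limit is taken before the integration in $x$, at each point off the boundary, then \eqref{eq:inv} gives $\int F_f\,d\mu=\Tr_{reg}\pi(f)$. The two sides of \eqref{eq:B} therefore differ exactly by the mass which concentrates at the boundary as $\epsilon\to0$.

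\section{The case $\X=\SL(2,\R)/\SO(2)$}
\label{sec:7}

For $G=\SL(2,\R)$, the space $\XX$ is the Riemann sphere with the action by M\"obius transformations. The open orbits are the two half planes, and the boundary is $\R\cup\{\infty\}$. If $N^-$ is taken to be upper triangular, the two charts are $z=n+it$ and $-1/z$. An element $g$ with trace $T$ is transversal if and only if $|T|\neq2$.

If $T=2\cos\theta$ and $|T|<2$, then $g$ has one fixed point in each half plane, with multipliers $e^{\pm2i\theta}$. Each contributes $|1-e^{2i\theta}|^{-2}=(4-T^2)^{-1}$ to the transversal trace. If $|T|=2\cosh(r/2)>2$, then $g$ has two fixed points on the boundary, with multipliers $e^{\pm r}$. They contribute $(1-e^{r})^{-2}+(1-e^{-r})^{-2}$. With Corollary \ref{cor:1} we obtain
\[
\Theta_\pi(g)=\begin{cases}\dfrac{2}{4-T^2},&|T|<2,\\[2ex] 0,&|T|>2,\end{cases}
\qquad\qquad
\Tr^\flat\pi(g)=\begin{cases}\dfrac{2}{4-T^2},&|T|<2,\\[2ex] \dfrac{T^2-2}{T^2-4},&|T|>2.\end{cases}
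\]

The vanishing of $\Theta_\pi$ for $|T|>2$ can be seen without any of the preceding results. Let $(p,q)$ be the second row of $g^{-1}$. The imaginary part of $g^{-1}\cdot z$ is $t\,|pz+q|^{-2}$, so that in the chart $z=n+it$
\begin{gather*}
\tilde a_f^\gamma(z,\xi)=\int_G e^{i\Psi(g,z)\cdot\xi}\,\bar\alpha_\gamma(g^{-1}\cdot z)f(g)\,dg,\\
\Psi(g,z)=\big(\Re(g^{-1}\cdot z-z),\ |pz+q|^{-2}-1\big).
\end{gather*}
This expression also gives the smooth extension of $\tilde a_f^\gamma$ to $t=0$. If $\Psi(g,z)=0$, then $g^{-1}\cdot z=z$ and $|pz+q|=1$. So $(z,1)$ is an eigenvector of $g^{-1}$ whose eigenvalue has modulus one, and $|T|\leq2$.

Now let $f$ be supported in $\{|T|>2\}$. Then $\tilde a_f^\gamma(z,\cdot)$ is the Fourier transform of a measure whose support is compact and does not contain the origin. Consequently $\tilde A_f^\gamma(z,0)=0$ for all $z$, including real $z$. The second chart is treated in the same way after conjugating $g$. Every integrand in \eqref{eq:def} thus vanishes identically, and $\Tr_{reg}\pi(f)=0$. For $f\geq0$, on the other hand, the right-hand side of \eqref{eq:B} is at least $\int_G f(g)\,dg$.

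\begin{thebibliography}{99}

\bibitem{AB1} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes. I}, Ann. of Math. \textbf{86} (1967), 374--407.

\bibitem{AB2} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications}, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{BG} I.~N. Bernshtein and S.~I. Gel'fand, \emph{Meromorphic property of the functions $P^\lambda$}, Funct. Anal. Appl. \textbf{3} (1969), 68--69.

\bibitem{CPR} S.~Cupit-Foutou, A.~Parthasarathy, and P.~Ramacher, \emph{Microlocal analysis on wonderful varieties. Regularized traces and global characters}, arXiv:1403.1641.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric asymptotics}, Mathematical Surveys, vol.~14, Amer. Math. Soc., Providence, 1977.

\bibitem{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups. III}, Trans. Amer. Math. Soc. \textbf{76} (1954), 234--253.

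\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Kn1} A.~W. Knapp, \emph{Representation theory of semisimple groups. An overview based on examples}, Princeton University Press, Princeton, 1986.

\bibitem{Kn2} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Osh} T.~Oshima, \emph{A realization of Riemannian symmetric spaces}, J. Math. Soc. Japan \textbf{30} (1978), 117--132.

\bibitem{PR1} A.~Parthasarathy and P.~Ramacher, \emph{Integral operators on the Oshima compactification of a Riemannian symmetric space of non-compact type. Microlocal analysis and kernel asymptotics}, arXiv:1102.5069.

\bibitem{PR2} A.~Parthasarathy and P.~Ramacher, \emph{Integral operators on the Oshima compactification of a Riemannian symmetric space of non-compact type. Regularized traces and characters}, arXiv:1106.0482, version dated June 2, 2011.

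\bibitem{PR3} A.~Parthasarathy and P.~Ramacher, \emph{Integral operators on the Oshima compactification of a Riemannian symmetric space of non-compact type}, J. Funct. Anal. \textbf{267} (2014), 919--962.

\end{thebibliography}

\end{document}
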